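\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gp}{\gamma_{\rm P}}
\newcommand{\PDS}{\textsc{Power Dominating Set}}

\title{Power domination is W[2]-hard in maximal planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power domination is a graph model for the placement of measurement units in an electrical network.
A set $S$ of vertices first monitors its closed neighborhood.
Afterwards, a monitored vertex with exactly one non-monitored neighbor makes this neighbor monitored, and $S$ is power dominating if this rule reaches the whole graph.
Deciding whether a graph has a power dominating set of size at most $k$ is W[P]-complete with parameter $k$, but the parameterized complexity of the planar case was left open.
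We prove that the problem is W[2]-hard on planar graphs, and even on maximal planar graphs with only one vertex of degree more than eight.
On these graphs, we also exclude running time $f(k)\,n^{o(k)}$ under ETH, running time $O(n^{k-1-\varepsilon})$ under SETH, and any fixed-parameter approximation unless ${\rm FPT}={\rm W}[1]$.
\end{abstract}

\section{Introduction}

The state of an electrical network can be recovered from a few phasor measurement units, because the laws of electricity determine many quantities that are not measured directly~\citep{baldwin}.
Finding the least number of units that suffices is known as the \emph{power domination} problem.
Two features of this application suggest that the problem could be tractable: one looks for few units, and transmission networks are laid out on the ground with few crossings.
In this paper, we show that even both features together do not help.
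We begin with some notation.

\smallskip
All graphs are finite and simple, and $n$ denotes the order of the graph $G$ at hand.
For a set $S\subseteq V(G)$, we write $N[S]$ for the set of vertices that are in $S$ or have a neighbor in $S$.
The \emph{domination number} $\gamma(G)$ is the least size of a set $S$ with $N[S]=V(G)$.

Power domination was introduced as a graph parameter by \citet{haynes}, and we use the formulation of \citet{brueni}.
The set $M(S)$ of vertices \emph{monitored} by $S$ is the smallest set that contains $N[S]$ and is closed under the following rule: if $uw$ is an edge, and $u$ and all its neighbors other than $w$ are monitored, then $w$ is monitored.
In this situation we say that $u$ \emph{propagates} to $w$, whether or not $w$ was already monitored.
If $M(S)=V(G)$, then $S$ is a \emph{power dominating set}, and the least size of such a set is denoted by $\gp(G)$.

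\medskip
The problem \PDS{} asks, given $G$ and $k$, whether $\gp(G)\le k$.
It is NP-complete~\citep{haynes}, and it can be solved in linear time on graphs of bounded treewidth~\citep{kneis,guo}.
With parameter $k$, it was shown to be W[2]-hard by \citet{kneis} and \citet{guo}, and then W[P]-complete by \citet{blasius}.
Recently, \citet{gottlicher} classified variants in which the number of rounds or the propagation rule is changed.
None of these parameterized reductions produces planar graphs in general.

Concerning planar graphs, the problem is NP-complete~\citep{brueni,guo} and has an $O(\sqrt n)$-approximation algorithm~\citep{aazami}.
For maximal planar graphs, \citet{dorbec} proved that $\gp(G)\le\frac{n-2}{4}$ when $n\ge6$, and \citet{palvolgyi} proved NP-completeness.
Classical domination is also W[2]-hard in general, but on planar graphs it can be solved in time $2^{O(\sqrt k)}n^{O(1)}$~\citep{alber}.
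This relies on the fact that planar graphs with a small dominating set have small treewidth, which fails for power domination.
\citet{guo} left open whether \PDS{} is fixed-parameter tractable on planar graphs, and to our knowledge the question has remained unanswered.

\medskip
A planar graph is \emph{maximal planar} if adding any edge destroys planarity.
On at least three vertices, this means that it has a plane embedding in which all faces are triangles, called a \emph{triangulation}.
A problem is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $f(k)\,n^{O(1)}$ for some computable function $f$.
A W[2]-hard problem is not FPT unless ${\rm FPT}={\rm W}[2]$.
The \emph{Exponential Time Hypothesis} (ETH) states that $3$-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.
Its \emph{strong} version (SETH) states that there is no $\delta>0$ such that, for every $q$, $q$-SAT can be solved in time $O(2^{(1-\delta)\nu})$~\citep{ip}.

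\medskip
Our main result answers the above question in the negative, unless ${\rm FPT}={\rm W}[2]$.

\begin{theorem}\label{th:main}
\PDS{} with parameter $k$ is {\rm W[2]}-hard on maximal planar graphs in which all vertices but one have degree at most eight.
\end{theorem}

The exceptional vertex cannot be avoided.
Indeed, if $S$ is a power dominating set of size at most $k$ in a graph of maximum degree $\Delta$, then $N[S]$ is a zero forcing set, and so the treewidth is at most $|N[S]|\le k(\Delta+1)$~\citep{barioli}.
The algorithms of \citet{bodlaender} and \citet{guo} then show that the problem is FPT with parameter $k+\Delta$.

On a planar graph, trying all sets of at most $k$ vertices takes time $O(n^{k+1})$.
Our reduction increases the parameter by only one, and it also shows that this algorithm is close to optimal.

\begin{theorem}\label{th:lower}
Let $f$ and $\rho$ be computable functions. The following statements hold on the graphs of Theorem~\ref{th:main}.
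\begin{enumerate}
\item[(i)] Under ETH, no algorithm decides whether $\gp(G)\le k$ in time $f(k)\,n^{o(k)}$.
\item[(ii)] Under SETH, for every fixed $k\ge3$ and $\varepsilon>0$, no algorithm decides whether $\gp(G)\le k$ in time $O(n^{k-1-\varepsilon})$.
\item[(iii)] Unless ${\rm FPT}={\rm W}[1]$, no algorithm running in time $f(k)\,n^{O(1)}$ returns a power dominating set of size at most $\rho(k)$ whenever $\gp(G)\le k$.
\end{enumerate}
\end{theorem}

We do not determine the exact level of the planar problem between W[2] and W[P].

We reduce from \textsc{Hitting Set}.
The sets are represented by concentric rings and the elements by radial columns, so that every ring crosses every column.
The crossings we build are not symmetric.
Propagation along a ring passes through every column, whereas propagation along a column has to wait at each ring until that ring is monitored.
This is enough because a solution must hit all the sets, so the rings can be monitored one after the other.

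Some ingredients come from earlier reductions to general graphs.
Cycles that test one constraint, and are repeated to prevent cheating, are used by \citet{aazami}, together with an auxiliary vertex of large degree.
Monitored vertices that pass the propagation between two of their neighbors are the booster edges of \citet{blasius}.

The triangulation is built in Section~\ref{sec:build}.
In Section~\ref{sec:reduce}, we compare its power dominating sets with hitting sets, and we deduce both theorems and some extensions.
The proof of one lemma, which describes where propagation gets stuck, is postponed to Section~\ref{sec:forts}.

\section{Building the triangulation}\label{sec:build}

Let $s\ge2$ and $m\ge1$, and let $E_1,\dots,E_m$ be non-empty subsets of $\{1,\dots,s\}$, not necessarily distinct.
We associate a plane graph $G$ with this sequence, in four steps.
The index $j$ always ranges over $\{1,\dots,s\}$ and is taken modulo $s$.
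For $0\le p\le m$, we set $L_p=3(m-p+1)$.

\medskip\noindent\textbf{Step 1: the rings.}
For $0\le p\le m$, the \emph{ring} $R_p$ is a cycle formed by $s$ consecutive paths $(x^0_{p,j},x^1_{p,j},\dots,x^{L_p}_{p,j})$, where $x^{L_p}_{p,j}=x^0_{p,j+1}$.
We also write $R_p$ for its vertex set.
For each $j$, we give a name to three consecutive vertices of $R_p$:
\[
\ell_{p,j}=x^{L_p-1}_{p,j-1},\qquad v_{p,j}=x^0_{p,j},\qquad r_{p,j}=x^1_{p,j}.
\]
The other vertices, that is, the $x^i_{p,j}$ with $2\le i\le L_p-2$, are called \emph{plain}.

Draw the rings as concentric circles, with $R_0$ innermost.
For $1\le p\le m$, all $j$, and $0\le i\le L_p$, join $x^i_{p,j}$ to $x^{i+1}_{p-1,j}$ and to $x^{i+2}_{p-1,j}$.
Since $L_{p-1}=L_p+3$, these edges divide the annulus between $R_{p-1}$ and $R_p$ into the triangles
\[
x^i_{p,j}\,x^{i+1}_{p-1,j}\,x^{i+2}_{p-1,j}\quad(0\le i\le L_p),
\qquad
x^i_{p,j}\,x^{i+1}_{p,j}\,x^{i+2}_{p-1,j}\quad(0\le i<L_p),
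\]
and the $s$ quadrangles $Q_{p,j}=(v_{p-1,j},\,r_{p-1,j},\,v_{p,j},\,\ell_{p-1,j})$.

\medskip\noindent\textbf{Step 2: the cells.}
Inside each $Q_{p,j}$, add two vertices $a_{p,j}$ and $b_{p,j}$ forming a path $(v_{p-1,j},a_{p,j},b_{p,j},v_{p,j})$, and join both of them to $\ell_{p-1,j}$ and $r_{p-1,j}$.
If $j\notin E_p$, add also a vertex $d_{p,j}$ of degree three in the face $\ell_{p-1,j}\,a_{p,j}\,b_{p,j}$ (see Figure~\ref{fig:cell}).
The two or three vertices inside $Q_{p,j}$ form the \emph{cell} $K_{p,j}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[w/.style={circle,draw,fill=black,inner sep=1.4pt},
  c/.style={circle,draw,fill=white,inner sep=1.5pt,font=\footnotesize},
  every label/.style={font=\footnotesize}]
\node[w,label=below:{$v_{p-1,j}$}] (v) at (0,0) {};
\node[w,label=below:{$\ell_{p-1,j}$}] (l) at (-2.4,0) {};
\node[w,label=below:{$r_{p-1,j}$}] (r) at (2.4,0) {};
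\node[w] (l2) at (-3.8,0) {};
\node[w] (l3) at (-5.2,0) {};
\node[w,label=below:{$x^2_{p-1,j}$}] (r2) at (3.8,0) {};
\node[w,label=below:{$x^3_{p-1,j}$}] (r3) at (5.2,0) {};
\node[w,label=above:{$v_{p,j}$}] (V) at (0,3.6) {};
\node[w,label=above:{$\ell_{p,j}$}] (L) at (-4.5,3.6) {};
\node[w,label=above:{$r_{p,j}$}] (R) at (4.5,3.6) {};
\node[c] (a) at (0,0.8) {$a$};
\node[c] (b) at (0,2.4) {$b$};
\node[c] (d) at (-0.75,1.1) {$d$};
\draw[very thick] (-5.8,0)--(5.8,0) node[right] {$R_{p-1}$};
\draw[very thick] (-5.8,3.6)--(5.8,3.6) node[right] {$R_p$};
\draw (l3)--(L)--(l2)--(V)--(r2)--(R)--(r3);
\draw (l)--(V)--(r) (v)--(a)--(b)--(V) (l)--(a)--(r) (l)--(b)--(r);
\draw[dashed] (l)--(d)--(a) (d)--(b);
\end{tikzpicture}
\caption{The cell $K_{p,j}$, in white, between two rings. The vertex $d$ is present only if $j\notin E_p$.}
\label{fig:cell}
\end{figure}

\medskip\noindent\textbf{Step 3: the center.}
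For each $j$, delete $v_{0,j}$ and add the edge $\ell_{0,j}r_{0,j}$, so that $\ell_{0,j}\,r_{0,j}\,a_{1,j}$ is a face.
From now on, $R_0$ denotes the cycle shortened in this way.
Inside it, add a vertex $h$ adjacent to all of $R_0$.
The vertices $y=x^2_{0,1}$ and $y'=x^3_{0,1}$ are plain, as $L_0\ge6$.
In the face $hyy'$, add a triangle $o_1o_2o_3$ and the edges $o_1y$, $o_1y'$, $o_2h$, $o_2y$, $o_3h$ and $o_3y'$.
The set $O=\{h,y,y',o_1,o_2,o_3\}$ then induces an octahedron.
It is convenient to write $R_{-1}=\{h,o_1,o_2,o_3\}$.

\medskip\noindent\textbf{Step 4: the outer face.}
For each $j$, add the edge $\ell_{m,j}r_{m,j}$ outside $R_m$, forming a face with $v_{m,j}$.
Since $L_m=3$, the outer face is now bounded by a cycle $(z_1,\dots,z_{2s})$.
Triangulate it with the $2s-3$ chords of the zigzag path $(z_2,z_{2s},z_3,z_{2s-1},\dots)$.

\medskip
This completes the construction.
The following observation lists the adjacencies that we use, all of which can be read from the four steps.

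\begin{obs}\label{obs:adj}
For $1\le p\le m$ and all $j$, the following statements hold.
\begin{enumerate}
\item[(i)] Each plain vertex of $R_{p-1}$ has exactly two neighbors outside $R_{p-2}\cup R_{p-1}$. They are consecutive vertices of the cycle $R_p$, and every pair of consecutive vertices of $R_p$ arises in this way.
\item[(ii)] The neighbors of $r_{p-1,j}$ outside $R_{p-2}\cup R_{p-1}$ are $v_{p,j}$, $a_{p,j}$ and $b_{p,j}$. Those of $\ell_{p-1,j}$ are the same, together with $d_{p,j}$ if it exists.
\item[(iii)] The neighbors of $v_{p,j}$ outside $R_{p-1}\cup R_p$ are $b_{p,j}$ and, if $p<m$, $a_{p+1,j}$.
\item[(iv)] Every vertex of $R_p$ has at least two neighbors in $R_{p-1}$.
\item[(v)] The vertices outside $K_{p,j}$ with a neighbor in $K_{p,j}$ are $\ell_{p-1,j}$, $r_{p-1,j}$, $v_{p,j}$ and, if $p>1$, $v_{p-1,j}$.
\end{enumerate}
\end{obs}

\begin{lemma}\label{lem:tri}
The graph $G$ is maximal planar, it has order $O(sm^2)$, and all its vertices other than $h$ have degree at most eight.
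\end{lemma}

\begin{proof}
No step adds an edge between adjacent vertices, so $G$ is simple.
After Step~1, the only non-triangular faces are the quadrangles $Q_{p,j}$, the inside of $R_0$ and the outside of $R_m$.
They are triangulated in Steps~2, 3 and~4 respectively.
Each of the $m+1$ rings has at most $3s(m+1)$ vertices, and there are at most $3sm+4$ other vertices.

Vertices of cells have degree at most five, and $o_1,o_2,o_3$ have degree four.
Plain vertices have degree at most six, except $y$ and $y'$ which have degree seven.
A vertex $v_{p,j}$ has four neighbors in $R_{p-1}$, two in $R_p$ and at most two in cells.
Finally, $\ell_{p,j}$ and $r_{p,j}$ each have at most two neighbors in $R_{p-1}$ and two neighbors along the cycle $R_p$.
They have at most four further neighbors, by Observation~\ref{obs:adj}(ii) if $p<m$ and by Step~4 if $p=m$.
\end{proof}

\section{Reducing from Hitting Set}\label{sec:reduce}

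A \emph{hitting set} of a family of sets is a set that meets all of them.
In Section~\ref{sec:up}, we turn a hitting set of $E_1,\dots,E_m$ into a power dominating set of $G$ with one more vertex.
Section~\ref{sec:down} gives the converse when every set is repeated often enough.
The theorems are deduced in Section~\ref{sec:bounds} and extended in Section~\ref{sec:ext}.

\subsection{Monitoring the rings one by one}\label{sec:up}

\begin{lemma}\label{lem:up}
If $X\subseteq\{1,\dots,s\}$ is a hitting set of $E_1,\dots,E_m$, then $S=\{h\}\cup\{\ell_{0,j}: j\in X\}$ is a power dominating set of $G$.
\end{lemma}

\begin{proof}
We first prove the following property by induction on $p$, for $0\le p\le m$.

\smallskip
\textbf{Property $(P_p)$.} \emph{The sets $R_{-1},R_0,\dots,R_p$ are monitored and, if $p<m$, so is $a_{p+1,j}$ for every $j\in X$.}
\smallskip

The set $N[S]$ contains $h$, $o_2$, $o_3$, the ring $R_0$, and $a_{1,j}$ for every $j\in X$.
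Then $o_2$ propagates to $o_1$, so $(P_0)$ holds.

Let $1\le p\le m$ and assume $(P_{p-1})$.
Choose $i\in X\cap E_p$.
The cell $K_{p,i}$ consists of $a_{p,i}$ and $b_{p,i}$ only.
The vertex $a_{p,i}$ is monitored and all its neighbors other than $b_{p,i}$ are in $R_{p-1}$, so it propagates to $b_{p,i}$.
In turn, $b_{p,i}$ propagates to $v_{p,i}$.
Thus one vertex of $R_p$ is monitored.
By Observation~\ref{obs:adj}(i), whenever a vertex of $R_p$ is monitored, some plain vertex of $R_{p-1}$ propagates to the next vertex of the cycle $R_p$.
Hence all of $R_p$ is monitored.

Now let $j$ be any element of $X$.
Since $v_{p,j}$ and $a_{p,j}$ are monitored, $r_{p-1,j}$ propagates to $b_{p,j}$ by Observation~\ref{obs:adj}(ii).
If $p<m$, then $v_{p,j}$ propagates to $a_{p+1,j}$ by Observation~\ref{obs:adj}(iii).
This proves $(P_p)$.

By $(P_m)$, only vertices of cells remain to be monitored.
We fix an arbitrary $j$ and treat the cells $K_{p,j}$ in the order $p=m,m-1,\dots,1$.
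When we reach $K_{p,j}$, either $p=m$ or $a_{p+1,j}$ is monitored, so $v_{p,j}$ propagates to $b_{p,j}$.
Then $r_{p-1,j}$ propagates to $a_{p,j}$, which propagates to $d_{p,j}$ if this vertex exists.
Therefore $M(S)=V(G)$.
\end{proof}

\subsection{Recovering a hitting set}\label{sec:down}

A \emph{fort} is a non-empty set $F$ of vertices such that no vertex outside $F$ has exactly one neighbor in $F$~\citep{fast}.
The next observation is due to \citet{bozeman}.

\begin{obs}\label{obs:fort}
If $S$ is a power dominating set and $F$ is a fort, then $S$ meets $N[F]$.
\end{obs}

\begin{proof}
Otherwise $N[S]$ is disjoint from $F$.
The first vertex of $F$ to become monitored is then reached by propagation from a vertex outside $F$, of which it is the only neighbor in $F$. This is a contradiction.
\end{proof}

For example, $\{o_1,o_2,o_3\}$ is a fort, so every power dominating set of $G$ meets $O$.
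Octahedra are used for this purpose by \citet{dorbec} and \citet{palvolgyi}.

To locate other forts, we define the \emph{layers} $\Lambda_p$ and the \emph{columns} $W_j$ of $G$ by
\[
\Lambda_p=R_p\cup\bigcup_{j=1}^s K_{p,j}\quad(1\le p\le m),
\qquad
W_j=\bigcup_{p=1}^m\bigl(K_{p,j}\cup\{\ell_{p-1,j},\,r_{p-1,j},\,v_{p,j}\}\bigr),
\]
together with $\Lambda_0=R_0$ and $\Lambda_{m+1}=\emptyset$.
The layers are pairwise disjoint.
The columns are pairwise disjoint too, and they do not meet $O$.
The proof of the following lemma is given in Section~\ref{sec:forts}.

\begin{lemma}\label{lem:forts}
For each $1\le p\le m$, the graph $G$ has a fort $F_p$ such that
\[
N[F_p]\subseteq \Lambda_{p-1}\cup\Lambda_p\cup\Lambda_{p+1}\cup\bigcup_{j\in E_p}W_j .
\]
\end{lemma}

Let $\mathcal F$ be a non-empty family of non-empty subsets of $\{1,\dots,s\}$, and let $\tau(\mathcal F)$ be the least size of a hitting set of $\mathcal F$.
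For an integer $t\ge1$, we denote by $G_t(\mathcal F)$ the graph $G$ built from a sequence $E_1,\dots,E_m$ that lists each member of $\mathcal F$ exactly $t$ times.
It has order $O(s\,t^2|\mathcal F|^2)$ and can be built in time linear in its order.

\begin{lemma}\label{lem:down}
Let $S$ be a power dominating set of $G_t(\mathcal F)$ with $3|S|<t$.
Then $X=\{j: S\cap W_j\ne\emptyset\}$ is a hitting set of $\mathcal F$, and $|X|\le|S|-1$.
\end{lemma}

\begin{proof}
The set $S$ has a vertex in $O$, and this vertex is in no column.
As the columns are disjoint, $|X|\le|S|-1$.

Let $A\in\mathcal F$.
Each vertex of $S$ lies in at most one layer, so it belongs to $\Lambda_{p-1}\cup\Lambda_p\cup\Lambda_{p+1}$ for at most three values of $p$.
There are $t>3|S|$ indices $p$ with $E_p=A$.
For at least one of them, $S$ is therefore disjoint from $\Lambda_{p-1}\cup\Lambda_p\cup\Lambda_{p+1}$.
By Observation~\ref{obs:fort} and Lemma~\ref{lem:forts}, $S$ meets $W_j$ for some $j\in E_p$.
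Hence $X$ meets $A$.
\end{proof}

\begin{corollary}\label{cor:equiv}
If $k\ge1$ and $t>3k$, then $\gp(G_t(\mathcal F))\le k$ if and only if $\tau(\mathcal F)\le k-1$.
In particular, $\gp(G_{3s+4}(\mathcal F))=\tau(\mathcal F)+1$.
\end{corollary}

\begin{proof}
The equivalence follows from Lemmas~\ref{lem:up} and~\ref{lem:down}.
For $t=3s+4$ it applies to every $k\le s+1$, and $\tau(\mathcal F)\le s$.
\end{proof}

\subsection{Deriving the lower bounds}\label{sec:bounds}

We use three known results on the problem of deciding whether $\gamma(H)\le k$ for a graph $H$ of order $s$.
First, it is W[2]-hard~\citep{df}.
Second, under ETH, it cannot be solved in time $f(k)\,s^{o(k)}$ for any computable $f$~\citep{chen}.
Third, unless ${\rm FPT}={\rm W}[1]$, there are no computable $f$ and $g$ such that a dominating set of size at most $g(k)$ can be found in time $f(k)\,s^{O(1)}$ whenever $\gamma(H)\le k$~\citep{klm}.

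\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H$ be a graph with vertex set $\{1,\dots,s\}$, where $s\ge2$, and let $\mathcal F$ be the family of its closed neighborhoods.
The hitting sets of $\mathcal F$ are exactly the dominating sets of $H$.
Let $G_H=G_{3s+4}(\mathcal F)$.
This graph is built in polynomial time, and it belongs to the required class by Lemma~\ref{lem:tri}.
By Corollary~\ref{cor:equiv}, $\gp(G_H)=\gamma(H)+1$.
Thus $(H,k)\mapsto(G_H,k+1)$ is a parameterized reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
(i) The order of $G_H$ is polynomial in $s$.
Such an algorithm, applied to $(G_H,k+1)$, would decide whether $\gamma(H)\le k$ in time $f'(k)\,s^{o(k)}$ for some computable $f'$.

(ii) We use the encoding of satisfiability of \citet{pw}.
Suppose that such an algorithm exists, where we may assume $\varepsilon<1$, and let $c=k-1$.
Fix $q$, and let $\varphi$ be a $q$-CNF formula on $\nu\ge c$ variables, without empty or repeated clauses.
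It has $O(\nu^q)$ clauses.
Split the variables into $c$ non-empty blocks of size at most $\lceil\nu/c\rceil$.
The elements are the truth assignments of the individual blocks, so there are $s=O(2^{\nu/c})$ of them.
The family $\mathcal F$ contains, for each block, the set of its assignments and, for each clause, the set of elements that make one of its literals true.
A hitting set of size at most $c$ has exactly one element per block.
Hence $\tau(\mathcal F)\le c$ if and only if $\varphi$ is satisfiable.

By Corollary~\ref{cor:equiv}, this holds if and only if $\gp(G_{3k+1}(\mathcal F))\le k$.
This graph has order $n=O(2^{\nu/c}\nu^{2q})$.
Building it and running the algorithm in time $O(n^{c-\varepsilon})$ decides $\varphi$ in time $2^{(1-\varepsilon/c)\nu}\nu^{O(1)}$.
Since $\varepsilon/c$ does not depend on $q$, this contradicts SETH.

(iii) Suppose that $\gamma(H)\le k$.
On input $(G_H,k+1)$, such an algorithm returns a power dominating set $S$ with $|S|\le\rho(k+1)$.
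If $|S|\le s+1$, then Lemma~\ref{lem:down} gives a dominating set of $H$ smaller than $S$.
Otherwise, $V(H)$ itself is such a set.
In both cases we find a dominating set of size at most $\rho(k+1)$ in FPT time, which implies ${\rm FPT}={\rm W}[1]$.
\end{proof}

\subsection{Extending the result}\label{sec:ext}

Theorem~\ref{th:main} decides the tractability of the problem on every minor-closed class.

\begin{corollary}
Let $\mathcal C$ be a minor-closed class of graphs.
If some planar graph is not in $\mathcal C$, then \PDS{} can be solved in linear time on $\mathcal C$.
Otherwise, it is {\rm W[2]}-hard on $\mathcal C$.
\end{corollary}

\begin{proof}
In the first case, $\mathcal C$ has bounded treewidth~\citep{rs}, so the algorithms of \citet{bodlaender} and \citet{guo} apply.
The second case follows from Theorem~\ref{th:main}.
\end{proof}

The reduction also covers two variants of the problem.
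In \emph{connected power domination}~\citep{brimkov}, the set $S$ must induce a connected subgraph.
In \emph{$q$-power domination}~\citep{chang}, a monitored vertex with at most $q$ non-monitored neighbors propagates to all of them.

\begin{corollary}
With the size of the solution as parameter, connected power domination is {\rm W[2]}-hard on maximal planar graphs.
For each fixed $q\ge1$, $q$-power domination is {\rm W[2]}-hard on planar graphs.
\end{corollary}

\begin{proof}
The set of Lemma~\ref{lem:up} induces a star centered at $h$.
So $G_H$ has a minimum power dominating set that is connected, and the first statement follows.

For the second, we use pendant vertices as in \citet{gottlicher}.
Given a planar graph $G$, attach $q-1$ leaves to each of its vertices, and call the resulting planar graph $G'$.
Let $S$ be a power dominating set of $G$.
Each propagation in $G$ can be repeated in $G'$, where the propagating vertex has at most $q$ non-monitored neighbors.
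The remaining leaves are monitored at the end.
Thus $S$ is a $q$-power dominating set of $G'$.

Conversely, let $S'$ be a $q$-power dominating set of $G'$, and obtain $S\subseteq V(G)$ by replacing each added leaf in $S'$ with its neighbor.
Suppose that $F=V(G)\setminus M(S)$, computed in $G$, is not empty.
Then $F$ is a fort of $G$ and $S$ is disjoint from $N_G[F]$.
Let $F'$ consist of $F$ and of the leaves added at vertices of $N_G[F]$.
The set $N_{G'}[S']$ is disjoint from $F'$, and each vertex outside $F'$ has either no neighbor or at least $q+1$ neighbors in $F'$.
So no vertex of $F'$ is ever monitored, a contradiction.
The two minima are therefore equal, and Theorem~\ref{th:main} applies.
\end{proof}

It remains to prove Lemma~\ref{lem:forts}.

\section{Finding the forts}\label{sec:forts}

Throughout this section, $p$ is a fixed index with $1\le p\le m$.
The fort consists of the ring $R_p$, the cells just outside it, and a set that blocks each column on the inner side.
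When $j\notin E_p$, two vertices of $K_{p,j}$ are enough to block the column.
When $j\in E_p$, we take all its cells from $R_p$ down to the center.
More precisely, with the convention $K_{m+1,j}=\emptyset$, let
\[
F_p=R_p\;\cup\;\bigcup_{j=1}^s K_{p+1,j}\;\cup\;\bigcup_{j\notin E_p}\{b_{p,j},d_{p,j}\}\;\cup\;\bigcup_{j\in E_p}\ \bigcup_{i=1}^{p}K_{i,j}.
\]
Note that $R_p$ is the only ring that meets $F_p$, and that $b_{p,j}\in F_p$ for every $j$.

\begin{proof}[Proof of Lemma~\ref{lem:forts}]
The first three terms of $F_p$ have their closed neighborhoods in $\Lambda_{p-1}\cup\Lambda_p\cup\Lambda_{p+1}$.
By Observation~\ref{obs:adj}(v), we have $N[K_{i,j}]\subseteq W_j$ for every cell $K_{i,j}$.
This gives the announced inclusion.

To prove that $F_p$ is a fort, let $u$ be a vertex outside $F_p$.
We show that $u$ has either no neighbor or at least two neighbors in $F_p$.
The following cases cover all possible positions of $u$.

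\begin{itemize}
\item \emph{$u\in\Lambda_i$ with $i\ge p+2$.}
The neighbors of $u$ are in $R_{p+1}$ or in layers of index at least $p+2$, so none is in $F_p$.

\item \emph{$u\in\Lambda_{p+1}$.}
The cells of this layer are contained in $F_p$, so $u\in R_{p+1}$.
By Observation~\ref{obs:adj}(iv), $u$ has at least two neighbors in $R_p$.

\item \emph{$u\in R_{-1}$.}
The neighbors of $u$ are in $R_{-1}\cup R_0$, so none is in $F_p$.

\item \emph{$u$ is a plain vertex of $R_{i-1}$ with $1\le i\le p$.}
By Observation~\ref{obs:adj}(i), $u$ has two neighbors in $F_p$ if $i=p$, and none otherwise.

\item \emph{$u$ is $\ell_{i-1,j}$ or $r_{i-1,j}$ with $1\le i\le p$.}
If $i=p$, then $u$ is adjacent to $v_{p,j}$ and $b_{p,j}$, which are both in $F_p$.
If $i<p$, then by Observation~\ref{obs:adj}(ii), its neighbors in $F_p$ belong to $K_{i,j}$.
They include $a_{i,j}$ and $b_{i,j}$ if $j\in E_p$, and there are none if $j\notin E_p$.

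\item \emph{$u=v_{i,j}$ with $1\le i<p$.}
By Observation~\ref{obs:adj}(iii), its only possible neighbors in $F_p$ are $b_{i,j}$ and $a_{i+1,j}$.
Both are in $F_p$ if $j\in E_p$, and neither is if $j\notin E_p$.

\item \emph{$u\in K_{i,j}$ with $1\le i\le p$.}
Since $u\notin F_p$, we have $j\notin E_p$.
If $i=p$, then $u=a_{p,j}$, which is adjacent to the vertices $b_{p,j}$ and $d_{p,j}$ of $F_p$.
If $i<p$, then the neighbors of $u$ are in $K_{i,j}\cup R_{i-1}\cup R_i$, which is disjoint from $F_p$.
\end{itemize}
Thus $F_p$ is a fort.
\end{proof}

This was the last ingredient needed for Theorems~\ref{th:main} and~\ref{th:lower}.

\end{document}
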